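# The minimax rate of kernel two-sample testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax separation rate of kernel two-sample testing, in the worst case over bounded kernels, for every source exponent θ > 0 and every spectral decay. Without assumptions on the eigenfunctions, it was previously known only for θ ≥ 1/2. For eigenvalues of order $j^{-\beta}$, the classical rate $n^{-4\theta\beta/(4\theta\beta+1)}$ holds exactly when $\theta\ge\frac12-\frac1{4\beta}$, and below this point there are two new phases. The optimal test has an explicit threshold. We also calibrate the spectrally truncated normalized MMD with no assumption on the kernel or the distribution, and establish its minimax power.

## 1. Problem and results

Let $k$ be a measurable kernel with $k(x,x)\le1$, separable RKHS $\mathcal H$ and feature map $\phi$. We observe independent i.i.d. samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$, and test $P=Q$. Following Hagrass, Sriperumbudur and Li [1], put
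$$R=\tfrac12(P+Q),\qquad u=\frac{dP}{dR}-1,\qquad \rho=\|u\|_{L^2(R)}^2 .$$
Up to constants, $\rho$ is the squared Hellinger distance.

Let $\mathfrak I:\mathcal H\to L^2(R)$ send $f$ to $f-\int f\,dR$. The covariance operator $\Sigma=\mathfrak I^*\mathfrak I$ and the integral operator $\mathcal T=\mathfrak I\mathfrak I^*$ have the same nonzero eigenvalues $\lambda_j$. The effective dimension is $\mathcal N(\mu)=\sum_j\lambda_j/(\lambda_j+\mu)$.

A *profile* is a nonincreasing function $d:(0,1]\to[2,\infty)$ such that $\mu d(\mu)$ is nondecreasing and $d(0+)=\infty$. Every effective dimension has these two monotonicity properties, and they imply continuity. Given $\theta,B>0$, the class $\mathcal C$ consists of the pairs $(P,Q)$ with
$$\mathcal N\le d\ \text{ on }(0,1],\qquad u=\mathcal T^\theta g\ \text{ for some }\|g\|_{L^2(R)}\le B .$$
Decay $\lambda_j\lesssim j^{-\beta}$ with $\beta>1$ corresponds to $d(\mu)\asymp\mu^{-1/\beta}$. Exponential decay corresponds to $d(\mu)\asymp\log(e/\mu)$. The profile $2/\mu$ puts no restriction on the spectrum.

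Fix $\alpha,\delta>0$ with $\alpha+\delta<1$. The minimax separation $\Delta_n(k)$ is the infimum of those $\Delta$ for which some level-$\alpha$ test has power at least $1-\delta$ at every pair in $\mathcal C$ with $\rho\ge\Delta$. Constants $c,C,K$, and the meaning of "large $n$", depend only on $d,\theta,B,\alpha,\delta$.

### What was known

For polynomial decay, [1] proves that the minimax rate is $n^{-4\theta\beta/(4\theta\beta+1)}$ when $\theta\ge1/2$. For $\theta<1/2$ its bounds do not match:

- The lower bound is $n^{-2\beta/(2\beta+1)}$.
- The upper bound is $n^{-4\theta\beta/(4\theta\beta+1)}$ for $\theta>\frac12-\frac1{4\beta}$, and $(\log n/n)^{2\theta}$ otherwise.

For exponential decay the rate is $\sqrt{\log n}/n$ when $\theta\ge1/2$, and there is a polynomial gap when $\theta<1/2$. Matching bounds for $\theta<1/2$, the case where $u$ need not lie in the RKHS, are obtained in [1] only for uniformly bounded eigenfunctions.

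Later work treats random features [2] and Sobolev alternatives [3]. The power analysis in [3] still needs regularization of order at least $\log n/n$ when the covariance is estimated from the data. The moderated MMD is studied in [4], whose full text I have not been able to consult. I know of no earlier lower bound in this model that exceeds the classical rate.

### The minimax rate

Define
$$r_n=\inf_{0<\mu\le1}\ \max\left\{\frac{\sqrt{d(\mu)}}n,\ \ \Big(\frac{\mu\sqrt{d(\mu)}}n\Big)^{\frac{2\theta}{2\theta+1}},\ \ \frac{d(\mu)}n\,\mathbf 1_{\{\mu<1/n\}}\right\}.\tag{1}$$
The first two terms alone give the classical rate. The third is the cost of not knowing the covariance.

**Theorem 1.** For every profile, all $\theta,B>0$ and all large $n$:

(a) Every kernel satisfies $\Delta_n(k)\le Cr_n$. A single test that does not use $d$, $\theta$ or $B$ achieves separation $Cr_n\log\log n$.

(b) The linear kernel on the unit ball of $\ell^2$ satisfies $\Delta_n(k)\ge cr_n$. Hence $\sup_k\Delta_n(k)\asymp r_n$.

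(c) Suppose $\inf_\mu\mu^{1-2\theta}d(\mu)>0$. Then $\Delta_n(k)\asymp r_n$ for every kernel $\psi(x-y)$ on a Euclidean space with $\psi(0)=1$ and $\psi\to0$ at infinity. This includes the Gaussian, Laplace and Matérn kernels.

**Corollary 2.** If $d(\mu)\asymp\mu^{-1/\beta}$ with $\beta\ge1$, then $r_n\asymp n^{-e}$, where
$$e=\begin{cases}\dfrac{4\theta\beta}{4\theta\beta+1},&\theta\ge\frac12-\frac1{4\beta},\\[3mm]\dfrac{\theta(4\beta-1)}{\beta(2\theta+1)},&\frac{\beta-1}{2\beta+1}\le\theta\le\frac12-\frac1{4\beta},\\[3mm]\dfrac{\theta(2\beta+1)}{\theta(2\beta+1)+1},&\theta\le\frac{\beta-1}{2\beta+1}.\end{cases}$$
If $d(\mu)\asymp\log(e/\mu)$, then $r_n\asymp\sqrt{\log n}/n$ for $\theta\ge\frac12$, and $r_n\asymp\log n/n$ for $\theta<\frac12$.

*Proof.* Put $\mu=n^{-s}$. In the polynomial case the three terms of (1) have exponents
$$1-\tfrac s{2\beta},\qquad\tfrac{2\theta}{2\theta+1}\big(1+s-\tfrac s{2\beta}\big),\qquad1-\tfrac s\beta\quad(\text{present only if }s>1).$$
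We maximize their minimum. The first two cross at $s=2\beta/(4\theta\beta+1)$, which is optimal if it is at most $1$. The last two cross at $s=\beta/(\theta(2\beta+1)+1)$, which is optimal if it exceeds $1$. Otherwise $s=1$ is optimal.

In the logarithmic case, the second term forces $s\ge1/(2\theta)-o(1)$. Thus $s=1/(2\theta)$ is optimal up to constants, and the third term is present exactly when $\theta<1/2$. ∎

For example, take $\beta=2$ and $\theta=1/4$. The earlier bounds were $n^{-4/5}$ and $(\log n/n)^{1/2}$, and the classical formula predicts $n^{-2/3}$. The true rate is $n^{-7/12}$, already for the Gaussian kernel on $\mathbb R$.

### The truncated statistic

Let $N=2n$, and let $v$ be half the difference of the empirical mean embeddings. Let $\widehat\Sigma$ be the empirical within-group covariance, so that $S=\widehat\Sigma+v\otimes v$ is the covariance of the pooled sample. Denote their eigenpairs, in decreasing order, by $(\hat\lambda_t,\hat f_t)$ and $(s_t,f_t)$. Ties in $S$ are broken by a rule depending only on $S$. Define
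$$\widehat D_T^2=N\sum_{t\le T}\frac{\langle v,\hat f_t\rangle^2}{\hat\lambda_t},\qquad \check D_T^2=\frac{\widehat D_T^2}{1+\widehat D_T^2/N},\qquad\widetilde D_T^2=N\sum_{t\le T}\frac{\langle v,f_t\rangle^2}{s_t},$$
omitting terms with zero eigenvalue.

The statistic $\widehat D_T^2$ is the spectrally truncated normalized MMD of Lacroix, Michel, Picard and Rivoirard [5]. They assume a bounded kernel, simple eigenvalues and large spectral gaps. They obtain a threshold of at least $2T\log(9T/\alpha)$, which depends on the unknown spectrum, and they leave minimax power open.

**Theorem 3.** Parts (a) and (b) hold for every $n$ and every kernel, bounded or not. Parts (c) and (d) concern pairs in $\mathcal C$ and large $n$.

(a) Always $\check D_T^2\le\widetilde D_T^2$. If $P=Q$, then for all $T$ and all $x>0$,
$$\mathbb P\Big(\widetilde D_T^2>\frac{T+2\sqrt{Tx}+2x}{(1-N^{-1/2})^2}\Big)\le e^{-x}.$$

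(b) Put $\tau_T=T+C_\alpha\sqrt{T\log\log(16T)}$, for a suitable $C_\alpha$ depending only on $\alpha$. The test that rejects when $\widetilde D_T^2>\tau_T$ for some $T\le N$ has level $\alpha$. So does the same test with $\check D_T^2$.

(c) If $r_n\gtrsim n^{-2\theta}$, the $\widetilde D$ test has power at least $1-\delta$ whenever $\rho\ge Kr_n\sqrt{\log\log n}$. This covers every $\theta\ge1/2$ and the whole first phase of Corollary 2.

(d) If $\theta\ge1/2$, the $\check D$ test has power at least $1-\delta$ whenever $Kr_n\sqrt{\log\log n}\le\rho\le1/K$.

These two tests use neither sample splitting nor permutations. The upper restriction in (d) reflects a real defect of within-group truncation: for two distinct point masses, $\widehat\Sigma=0$ and the statistic vanishes.

## 2. Two lemmas

Put $W_i=\frac12(\phi(X_i)-\phi(Y_i))$. These vectors are i.i.d., have norm at most $1$, and are symmetric when $P=Q$. For $f\in\mathcal H$,
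$$\mathbb E\langle f,W\rangle=\langle\mathfrak If,u\rangle,\qquad\mathbb E\langle f,W\rangle^2\le\|\mathfrak If\|^2=\langle f,\Sigma f\rangle.\tag2$$

**Lemma 4.** If a random positive operator $F$ satisfies $\mathbb EF\preceq\Sigma$, then $\mathbb E\operatorname{tr}F(F+\mu)^{-1}\le\mathcal N(\mu)$.

*Proof.* The function $g(x)=x/(x+\mu)$ is increasing and concave. For an eigenbasis $(e_j)$ of $\Sigma$, two applications of Jensen's inequality give
$$\mathbb E\langle e_j,g(F)e_j\rangle\le g(\mathbb E\langle e_j,Fe_j\rangle)\le g(\lambda_j).$$
Sum over $j$. ∎

**Lemma 5.** Let $(P,Q)\in\mathcal C$ with $\rho>0$, and put $\lambda=(\rho/2B^2)^{1/(2\theta)}$. There is $h\in\mathcal H$ with
$$\mathbb E\langle h,W\rangle\ge\rho/2,\qquad\langle h,\Sigma h\rangle\le\rho,\qquad\|h\|^2\le\rho/\lambda .$$

*Proof.* Let $u_\lambda$ be the projection of $u$ on the eigenspaces of $\mathcal T$ with eigenvalue at least $\lambda$. Then $\|u-u_\lambda\|^2\le B^2\lambda^{2\theta}=\rho/2$. Take $h=\mathfrak I^*\mathcal T^{-1}u_\lambda$. It satisfies $\mathfrak Ih=u_\lambda$ and $\|h\|^2\le\rho/\lambda$. Now apply (2). ∎

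## 3. The upper bound

### The test

Fix $\mu\in(0,1]$ and $x\ge1$, and let $m=\lfloor n/3\rfloor$. From the first $m$ pairs form
$$A=n\mu I+\sum_{i\le m}W_i\otimes W_i,\qquad V(w)=A^{-1/2}w\ \mathbf 1\{\langle w,A^{-1}w\rangle\le1\}.$$
Thus $V$ whitens a vector, and discards it if its leverage $\langle w,A^{-1}w\rangle$ exceeds $1$. For $2m<i\le3m$ put
$$\xi_i=\Big\langle V(W_i),\sum_{m<j\le2m}V(W_j)\Big\rangle .$$
The test rejects when
$$\sum_i\xi_i>\Big(2x\sum_i\xi_i^2\Big)^{1/2}.$$
By the Woodbury identity, it can be computed from the Gram matrix.

The map $V$ is odd. So under the null, given the first $2m$ pairs, the $\xi_i$ are independent and symmetric. Conditioning also on the $|\xi_i|$, Hoeffding's inequality shows that the level is at most $e^{-x}$.

The studentized cross statistic comes from [6], and calibration by symmetry from [7]. The new ingredients are the trimming and the next lemma, which replaces concentration of the empirical covariance. It is a leave-two-out version of an exchangeability argument used in distribution-free regression [8].

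**Lemma 6.** Let $W,W'$ be two further independent copies of $W_1$. For every $\mu>0$,
$$\mathbb P(\langle W,A^{-1}W\rangle>1)\le\frac{2\mathcal N(\mu)}m,\qquad\mathbb E\langle V(W),V(W')\rangle^2\le\frac{16\,\mathcal N(\mu)}{m^2}.$$

*Proof.* For $l\le n$, consider the $l\times l$ matrix
$$H_{ij}=\Big\langle W_i,\Big(n\mu I+\sum_{a\le l}W_a\otimes W_a\Big)^{-1}W_j\Big\rangle .$$
It satisfies $0\preceq H\preceq I$. By (2) and Lemma 4, $\mathbb E\operatorname{tr}H\le\mathcal N(\mu)$.

Take $l=m+1$. The last diagonal entry is $z/(1+z)$, where $z=\langle W_l,A^{-1}W_l\rangle$. By exchangeability its mean is at most $\mathcal N(\mu)/m$. Markov's inequality gives the first claim.

Take $l=m+2$, and let $L$ be the $2\times2$ matrix $(\langle W_i,A^{-1}W_j\rangle)_{i,j>m}$. The last $2\times2$ block of $H$ is $I-(I+L)^{-1}$, so
$$H_{m+1,m+2}=L_{12}/\det(I+L).$$
If neither vector is discarded, then $\det(I+L)\le4$. In all cases, therefore,
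$$|\langle V(W_{m+1}),V(W_{m+2})\rangle|\le4|H_{m+1,m+2}|.$$
Since $\sum_{i,j}H_{ij}^2\le\operatorname{tr}H$, exchangeability gives $\mathbb EH_{m+1,m+2}^2\le\mathcal N(\mu)/m^2$. ∎

**Proposition 7.** Let $\lambda$ be as in Lemma 5, and let $K_0$ be large enough in terms of $\delta$. The test has power at least $1-\delta$ if both of the following hold:

1. $n\rho\min(1,\lambda/\mu)\ge K_0x\sqrt{d(\mu)}$;
2. $\mu\ge1/n$ or $n\rho\ge K_0d(\mu)$.

*Proof.* Condition on the first $m$ pairs. Let $\pi$ be the probability that $W$ is discarded, and set
$$b=\mathbb EV(W),\qquad\Gamma=\mathbb E\,V(W)\otimes V(W),\qquad s=m^2\|b\|^2,\qquad\nu=m\|\Gamma\|_{HS}.$$
Note that $\|\Gamma\|_{HS}^2=\mathbb E\langle V(W),V(W')\rangle^2$. Take $h$ from Lemma 5. By Lemma 6 and Markov's inequality, with probability at least $1-\delta/2$ the first $m$ pairs satisfy
$$\pi\le Cd(\mu)/n,\qquad\nu\le C\sqrt{d(\mu)},\qquad\langle h,Ah\rangle\le Cn\rho(1+\mu/\lambda).$$

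If $\mu\ge1/n$, then $A\succeq I$ and $\pi=0$. So condition 2 gives $\pi\le\rho/16$ in both cases. By Cauchy–Schwarz,
$$\langle b,A^{1/2}h\rangle\ge\rho/2-\sqrt{\rho\pi}\ge\rho/4 .$$
Hence
$$s\ge\frac{m^2\rho^2}{16\langle h,Ah\rangle}\ge cn\rho\min(1,\lambda/\mu)\ge c'K_0x\nu .$$

Each of the two sums of $m$ vectors $V(W_j)$ has second moment operator $\Omega=m\Gamma+m(m-1)\,b\otimes b$, and $\|\Omega\|_{HS}\le\nu+s$. Therefore $U=\sum\xi_i$ satisfies
$$\mathbb EU=s,\qquad\mathbb EU^2=\operatorname{tr}\Omega^2\le(\nu+s)^2,\qquad\mathbb E\sum\xi_i^2=m\operatorname{tr}(\Gamma\Omega)\le\nu(\nu+s).$$
The test rejects unless $U\le s/2$ or $2x\sum\xi_i^2\ge s^2/4$. By Chebyshev's and Markov's inequalities, these events have total probability at most
$$\frac{4\nu(\nu+2s)+8x\nu(\nu+s)}{s^2}.$$
This is at most $\delta/2$ when $K_0$ is large. ∎

### Proof of Theorem 1(a)

Choose $\mu$ at which the maximum in (1) is at most $4r_n$. We have $\rho\lambda=c\rho^{(2\theta+1)/(2\theta)}$. So if $\rho\ge Kxr_n$ with $K$ large, both conditions of Proposition 7 hold. Taking $x=\log(e/\alpha)$ proves the first claim.

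For adaptation, run the tests with $\mu=2^{-j}$, $0\le j<J=\lceil\log^2n\rceil$, and $x=\log(eJ/\alpha)$. Reject if any of them rejects. The level is at most $\alpha$.

For $\mu\le n^{-1/(2\theta)}$, the second term of (1) is at most the first, and the other two terms are nonincreasing in $\mu$. So the infimum may be restricted to $\mu\ge n^{-1/(2\theta)}$. Rounding $\mu$ up to a power of two at most doubles the maximum. For large $n$ the grid therefore contains a suitable $\mu$, and $x\le C\log\log n$. ∎

## 4. The lower bounds

It suffices to find a mixture of nulls and a mixture of pairs in $\mathcal C$ with $\rho\ge cr_n$ whose data laws are at total variation distance less than $1-\alpha-\delta$. We bound this distance by $\sqrt{\chi^2}$.

Taking $\mu=1/n$ in (1) shows that $r_n\to0$. Also $nr_n\to\infty$: for any fixed $\mu_0$, use the first term of (1) when $\mu\le\mu_0$ and the second when $\mu>\mu_0$. In this section put
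$$r=r_n/2,\qquad\lambda=r^{1/(2\theta)},\qquad c_1=1/(8d(1)),$$
and let $\varepsilon$ be a small constant.

At every $\mu$, some term of (1) exceeds $r$. Since $r^{(2\theta+1)/(2\theta)}=r\lambda$, this gives
$$\frac{nr\lambda}{\mu}<\sqrt{d(\mu)}\qquad\text{if }\lambda\le\mu\le1\text{ and either }\mu\ge1/n\text{ or }d(\mu)\le nr.\tag3$$
The monotonicity properties of a profile give
$$\min(1,\mu/t)\le d(t)/d(\mu)\qquad(0<\mu,t\le1).\tag4$$

Every kernel in (b) and (c) admits arbitrarily large finite sets whose Gram matrix lies between $\frac12I$ and $2I$. Take orthonormal vectors in (b) and widely separated points in (c). If $R$ lives on such a set, then $\mathcal T$ is the compression to mean-zero functions of an operator lying between multiplication by $\frac12R\{x\}$ and by $2R\{x\}$. Hence
$$\mathcal N(t)\le\sum_x\min\Big(1,\frac{2R\{x\}}t\Big),\qquad\|\mathcal T^{-\theta}u\|^2\le\Big(\frac{\min_xR\{x\}}2\Big)^{-2\theta}\rho .\tag5$$

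### 4.1 Parts (b) and (c) when λ ≥ 1/n

This is the classical paired construction [9]. By (3), $nr<\sqrt{d(\lambda)}$. Let $m=\lfloor c_1d(\lambda)\rfloor$, which tends to infinity. Let $R$ give mass $\lambda$ to each point of $m$ pairs, and the remaining mass, at least $3/4$, to one more point.

For uniform signs $\sigma_j$, let $u_\sigma$ equal $\sigma_j\eta$ and $-\sigma_j\eta$ on the $j$th pair, and $0$ at the last point. Put $P,Q=(1\pm u_\sigma)R$. Choose $\eta$ so that $\rho=2m\lambda\eta^2=\varepsilon r$. Then $\eta^2\le\varepsilon nr/(2m)\le1$.

By (4) and (5), $\mathcal N\le1+4c_1d\le d$ and $\|\mathcal T^{-\theta}u\|^2\le4^\theta\varepsilon\le B^2$. Against the null $P=Q=R$,
$$1+\chi^2=\mathbb E_{\sigma,\sigma'}\big(1+\langle u_\sigma,u_{\sigma'}\rangle\big)^{2n}\le\exp(2n^2\rho^2/m)\le\exp(C\varepsilon^2).$$

### 4.2 Part (b) when λ < 1/n

We place the signal in a random direction of small variance, inside a rare component whose dimension exceeds the number of observations falling in it. Hidden-direction distributions of this kind were used in [10] to prove computational lower bounds.

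Let $\mu$ be the smallest number in $[\lambda,1/n]$ such that $\mu=1/n$ or $d(\mu)\le nr$. We have $\mu>\lambda$, since otherwise (3) gives $d(\lambda)\le nr<\sqrt{d(\lambda)}$. By continuity,
$$nr\le d(\mu)\le nd(1).$$
Fix a small $\gamma\in(0,1/16]$, and then take $\varepsilon$ small in terms of $\gamma$. Put
$$D=\lfloor c_1d(\mu)\rfloor,\qquad p=\frac{\gamma D}n,\qquad a^2=\frac\lambda\mu,\qquad\eta^2=\frac{3\varepsilon r}p .$$
Then $D\to\infty$ and $p,a,\eta\le1$.

**The alternatives.** Let $w$ be uniform on the unit sphere of $\mathbb R^D\subset\ell^2$. An observation equals $0$ with probability $1-p$. Otherwise it equals
$$\sqrt{n\mu/(3D)}\ (g+azw).$$
Here $g$ is standard Gaussian on $w^\perp\subset\mathbb R^D$, conditioned on $\|g\|^2\le2D$. The variable $z\in[-1,1]$ is independent of $g$, with density $(1+\eta z)/2$ under $P$ and $(1-\eta z)/2$ under $Q$. Since $n\mu\le1$, all observations lie in the unit ball.

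Under $R$, the variable $z$ is uniform. The covariance has eigenvalue $\gamma\lambda/9$ on $w$, and $D-1$ further eigenvalues that are at most $\mu$. So $\mathcal N\le d$ by (4).

The function $u$ equals $\eta z$ off the origin and $0$ at the origin. It is thus a multiple of $\langle w,\cdot\rangle$, and hence an eigenfunction of $\mathcal T$. Therefore
$$\rho=p\eta^2/3=\varepsilon r,\qquad\|\mathcal T^{-\theta}u\|^2=(9/\gamma)^{2\theta}\varepsilon\le B^2 .$$

**The null.** In both samples, replace $g+azw$ by a standard Gaussian vector of $\mathbb R^D$, conditioned to have squared norm at most $2D$.

**Reduction.** Chebyshev's inequality gives $\mathbb P(\chi_D^2>2D)\le2/D$. So removing the conditioning changes each data law by at most $2np\cdot2/D=4\gamma$ in total variation.

The set of indices of nonzero observations has the same law under both hypotheses and is independent of $w$. Its size $l$ exceeds $\sqrt\gamma D$ with probability at most $2\sqrt\gamma$. Condition on such a set with $l\le\sqrt\gamma D$, and drop the common scale factor.

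**The second moment.** Let $f$ be the density of $az$ and $\varphi$ the standard normal density. One observation has likelihood ratio $L_w(x)=(f/\varphi)(\langle w,x\rangle)$. Let $t=\langle w,w'\rangle$, and let $\zeta,\zeta'$ be independent with density $f$. The formula for the bivariate normal density gives
$$\mathbb E_0L_wL_{w'}=\frac1{\sqrt{1-t^2}}\ \mathbb E\exp\Big(\frac{2t\zeta\zeta'-t^2(\zeta^2+\zeta'^2)}{2(1-t^2)}\Big)\le\frac{\mathbb Ee^{t\zeta\zeta'}}{\sqrt{1-t^2}},$$
where we used $2t\zeta\zeta'\le\zeta^2+\zeta'^2$.

In either sample, $\zeta\zeta'$ lies in $[-1,1]$ and has mean $a^2\eta^2/9$. Apply Hoeffding's lemma and $e^{t^2}\le(1-t^2)^{-1}$, and multiply over the $l$ observations. For independent uniform $w,w'$ we get
$$1+\chi^2\le\mathbb E\big[(1-t^2)^{-l}e^{bt}\big],\qquad b=\frac{la^2\eta^2}9\le\frac\varepsilon\gamma\cdot\frac{nr\lambda}\mu\le\frac\varepsilon\gamma\sqrt{d(\mu)}.$$
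The last step is (3).

In dimension $j$, a coordinate of a uniform unit vector has density $\kappa_j(1-t^2)^{(j-3)/2}$, where $\kappa_j/\kappa_{j-2}=1+1/(j-3)$. Its moment generating function at $b$ is at most $e^{b^2/(2j)}$. The factor $(1-t^2)^{-l}$ changes the dimension from $D$ to $D-2l$. Thus
$$1+\chi^2\le\exp\Big(\frac l{D-2l-1}+\frac{b^2}{2(D-2l)}\Big)\le\exp\big(C\sqrt\gamma+C\varepsilon^2/\gamma^2\big).$$
Choosing $\gamma$ and then $\varepsilon$ small makes the total variation distance as small as required. This proves (b). ∎

### 4.3 Part (c) when λ < 1/n

We hide light atoms among heavy ones, as in discrete closeness testing [11]. By (3), $n^2r\lambda<\sqrt{d(1/n)}$. Put
$$m=\lfloor c_1d(1/n)\rfloor,\qquad l=\lceil\varepsilon r/\lambda\rceil,\qquad M=m+l .$$
Both $m$ and $l$ tend to infinity. The hypothesis of (c) gives $l\le2\varepsilon\lambda^{2\theta-1}\le C\varepsilon d(\lambda)$.

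Define random measures $\widetilde P,\widetilde Q$ on $M+1$ points as follows. One point has weights $(1,1)$. Each other point is independently *heavy* with probability $m/M$, and *light* otherwise.

- A heavy point has weights $(1/n,1/n)$.
- Under the null, a light point has weights $(\lambda,\lambda)$.
- Under the alternative, a light point has weights $(2\lambda,0)$ or $(0,2\lambda)$, with equal probability.

Let $P,Q$ be the normalizations of $\widetilde P,\widetilde Q$.

**Membership in $\mathcal C$.** With probability $1-o(1)$ there are at most $2m$ heavy points, and between $l/2$ and $2l$ light points. Both total weights then lie in $[1,2]$. Light points have $R$-mass in $[\lambda/2,\lambda]$, and heavy points have $R$-mass in $[1/(2n),1/n]$.

Under the alternative, $|u|=1$ on light points and $|u|\le2l\lambda$ elsewhere. Hence $\varepsilon r/4\le\rho\le5\varepsilon r$. By (4) and (5),
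$$\mathcal N\le1+(4c_1+C\varepsilon)d\le d,\qquad\|\mathcal T^{-\theta}u\|^2\le C\varepsilon\le B^2.$$

**Indistinguishability.** Observe Poisson processes with intensities $2n\widetilde P$ and $2n\widetilde Q$. With probability $1-o(1)$ each supplies $n$ i.i.d. observations. So it suffices to prove the bound in this model, where the counts at different points are independent.

Put $q=2n\lambda\le2$. For a light point, the alternative and null probabilities of the counts $(i,j)$ agree when $i+j\le1$. Otherwise their difference is
$$e^{-2q}\frac{q^{i+j}}{i!\,j!}\big(2^{i+j-1}\mathbf 1_{\{ij=0\}}-1\big),$$
which is at most $(2q)^{i+j}/(i!\,j!)$ in absolute value. The heavy component makes the null probability of $(i,j)$ at least $(m/M)e^{-4}2^{i+j}/(i!\,j!)$. So the $\chi^2$ divergence at one point is at most
$$\frac{e^4l^2}{Mm}\sum_{i+j\ge2}\frac{(2q^2)^{i+j}}{i!\,j!}\le\frac{Cl^2q^4}{Mm}.$$
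Since $lq^2\le8\varepsilon n^2r\lambda$, the product over all points satisfies
$$1+\chi^2\le\exp(Cl^2q^4/m)\le\exp(C'\varepsilon^2).$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

List the pooled sample as $Z_1,\dots,Z_N$, with group labels $y\in\{\pm1\}^N$. Define $\Phi:\mathcal H\to\mathbb R^N$ by $(\Phi f)_j=f(Z_j)-N^{-1}\sum_if(Z_i)$. Then
$$S=\Phi^*\Phi/N,\qquad v=\Phi^*y/N,\qquad\widetilde D_T^2=\sum_{t\le T}\langle y,\psi_t\rangle^2,$$
where the vectors $\psi_t=\Phi f_t/\sqrt{Ns_t}$ are orthonormal and do not depend on the labels.

### Part (a)

For the first claim we may assume $1\le T\le\operatorname{rank}\widehat\Sigma$. Let $E$ and $F$ be the spans of the first $T$ eigenvectors of $\widehat\Sigma$ and of $S$, and let subscripts denote compressions. Cauchy interlacing gives $\det\widehat\Sigma_E\ge\det\widehat\Sigma_F$ and $\det S_E\le\det S_F$. By the matrix determinant lemma,
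$$\frac1{1+\widehat D_T^2/N}=\frac{\det\widehat\Sigma_E}{\det S_E}\ \ge\ \frac{\det\widehat\Sigma_F}{\det S_F}=1-\frac{\widetilde D_T^2}N .$$
This is the inequality $\check D_T^2\le\widetilde D_T^2$.

Now let $P=Q$, and list the pooled sample in uniformly random order. Given $Z$, the vector $y$ is uniform among sign vectors with sum zero. As in [12], generate $y$ from independent fair signs $\epsilon$ by flipping $|\sum\epsilon_i|/2$ randomly chosen majority signs. By symmetry, $\mathbb E[\epsilon\mid y]=\kappa y$, where
$$\kappa=1-\frac1N\,\mathbb E\Big|\sum\epsilon_i\Big|\ge1-N^{-1/2}.$$

Let $\Pi$ be an orthogonal projection of rank at most $T$, let $g$ be standard Gaussian, and let $0<s<1/2$. Jensen's inequality and $\cosh t\le e^{t^2/2}$ give
$$\mathbb Ee^{s\kappa^2\|\Pi y\|^2}\le\mathbb Ee^{s\|\Pi\epsilon\|^2}=\mathbb Ee^{\sqrt{2s}\langle\Pi g,\epsilon\rangle}\le\mathbb Ee^{s\|\Pi g\|^2}\le(1-2s)^{-T/2}.$$
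The Chernoff bound for $\chi^2_T$ [13, Lemma 1] therefore applies:
$$\mathbb P\big(\kappa^2\|\Pi y\|^2>T+2\sqrt{Tx}+2x\big)\le e^{-x}.\tag6$$

### Part (b)

For $0\le i\le j$, divide $\{1,\dots,2^{j+1}\}$ into consecutive blocks of length $2^i$. Apply (6) to the span of the $\psi_t$ in each block, with
$$x_{ij}=(j+1-i)\log4+\log\big((j+1)(j+2)/\alpha\big).$$
The failure probabilities sum to at most $\alpha$.

If $2^j\le T<2^{j+1}$, then $\{1,\dots,T\}$ is a disjoint union of such blocks with distinct lengths. Outside the failure event,
$$\kappa^2\widetilde D_T^2\le T+\sum_{i\le j}\big(2\sqrt{2^ix_{ij}}+2x_{ij}\big)\le T+C'_\alpha\sqrt{T\log\log(16T)}.$$
For $T\le N$ we have $(\kappa^{-2}-1)T\le C\sqrt T$. This proves (b) for $\widetilde D$, and (a) transfers it to $\check D$.

### Parts (c) and (d)

We show that a smoothly regularized statistic is large, and then write it as an average of truncated statistics.

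**Parameters.** Put $\Lambda=\log\log n$, $\mu_0=\max(1/n,r_n^{1/(2\theta)})$ and $d_0=d(\mu_0)$. We claim that $\sqrt{d_0}\le nr_n$. Otherwise the first term of (1) would be bounded below by a number exceeding $r_n$ for $\mu\le\mu_0$, and so would the second term for $\mu\ge\mu_0$. This contradicts the definition of $r_n$.

Let $\rho\ge Kr_n\sqrt\Lambda$ with $K\ge1$. Take $\lambda$ and $h$ from Lemma 5, and set $\mu=\sqrt{\mu_0\lambda}$. Since $r_n\gtrsim n^{-2\theta}$, we have $\mu_0/\lambda\to0$. Hence, uniformly over the alternatives,
$$n\mu\to\infty,\qquad\mu/\lambda\to0,\qquad n\rho\to\infty,\qquad\sqrt{d_0}=o(n\rho).$$
Let $H=\Phi(\Phi^*\Phi+N\mu)^{-1}\Phi^*$. Since $\mathbb ES\preceq\Sigma$, Lemma 4 gives $\mathbb E\operatorname{tr}H\le d_0$.

**Claim.** With probability at least $1-\delta$, and with constants independent of $K$,
$$\operatorname{tr}H\le Cd_0,\qquad y^\top Hy\le C(d_0+n\rho),\qquad y^\top H^2y-\operatorname{tr}H^2\ge cn\rho .\tag7$$

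*Proof of the claim.* Take independent fair signs $\sigma_i$. Let $(Z_i,Z_{n+i})$ be $(X_i,Y_i)$ if $\sigma_i=1$, and $(Y_i,X_i)$ otherwise. Then $y=J\sigma$, where $J$ has columns $e_i-e_{n+i}$.

Write $u,u'$ for the values of $u$ at the two points of a pair. The pair has density $1-uu'$ with respect to $R\otimes R$. Given $Z$, the $\sigma_i$ are independent with means $b_i=(u-u')/(1-uu')$. The elementary inequality $(u-u')^2\le2(u^2+u'^2)(1-uu')$ on $[-1,1]^2$ gives $\mathbb E\|b\|^2\le4n\rho$. Therefore
$$\mathbb E\,y^\top Hy\le\mathbb E(2\operatorname{tr}H+2\|b\|^2)\le2d_0+8n\rho .$$
Markov's inequality now gives the first two bounds in (7).

For the third, put $G=J^\top H^2J$, so that $0\preceq G\preceq2I$. Expanding the off-diagonal part of $\sigma^\top G\sigma$ around $b$ gives
$$\mathbb E[y^\top H^2y\mid Z]=\operatorname{tr}G+\|HJb\|^2-\sum_iG_{ii}b_i^2,\qquad\operatorname{Var}(y^\top H^2y\mid Z)\le16\|b\|^2+8\operatorname{tr}H .$$
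So the fluctuation around the conditional mean is $o_P(n\rho)$. We treat the three terms of that mean in turn.

*First term.* We have $\operatorname{tr}G=\operatorname{tr}H^2-2\sum_i(H^2)_{i,n+i}$. The law of the last sum is unchanged if the $X$'s and $Y$'s are matched by an independent uniform permutation. Given the data, its mean is then $-y^\top H^2y/(4n)\le0$, because $H\mathbf 1=0$. By the variance formula for permutation sums, its variance is at most $\|H^2\|_F^2/(n-1)\le4$. Hence $\operatorname{tr}G\ge\operatorname{tr}H^2-O_P(1)$.

*Second term.* The variable $\langle Jb,\Phi h\rangle=\mathbb E[2\sum_i\langle h,W_i\rangle\mid Z]$ has mean at least $n\rho$ and variance at most $4n\rho$. The singular value decomposition of $\Phi$ gives
$$\|(I-H)\Phi h\|^2\le N\mu\|h\|^2\le N\rho\mu/\lambda=o(n\rho).$$
Therefore $\langle HJb,\Phi h\rangle\ge n\rho-o_P(n\rho)$. Since $\mathbb E\|\Phi h\|^2\le N\rho$, Cauchy–Schwarz gives $\|HJb\|^2\ge c'n\rho$ with probability at least $1-\delta/4$.

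*Third term.* We have $G_{ii}\le\|\Phi^*(e_i-e_{n+i})\|^2/(N\mu)\le2/(n\mu)$. So $\sum_iG_{ii}b_i^2=o_P(n\rho)$.

Together these prove the claim.

**Proof of (c).** The nonzero eigenvalues of $H$ are $q_t=s_t/(s_t+\mu)$. Put $w_T=q_T^2-q_{T+1}^2\ge0$. Then $\sum w_T\le1$ and $\sum Tw_T=\operatorname{tr}H^2$. If the test accepts, summation by parts and Cauchy–Schwarz give
$$y^\top H^2y=\sum_Tw_T\widetilde D_T^2\le\operatorname{tr}H^2+C\sqrt{\Lambda\operatorname{tr}H}.$$
On the event (7), the last term is at most $Cn\rho/K$. For large $K$ this contradicts (7).

**Proof of (d).** For $\theta\ge1/2$ we have $\mu_0\ge r_n$, so
$$d_0^2/n^2\le r_n^2\,d(1)/\mu_0\le Cr_n.$$
Put $a=y^\top Hy/N$. On the event (7), $a\le1/2$ for large $K$ and $n$, because $\rho\le1/K$.

Let $p_t=\hat\lambda_t/(\hat\lambda_t+\mu)$ and $z_t=\widehat D_t^2-\widehat D_{t-1}^2$. Since $\widehat\Sigma\preceq S$, we have $p_t\le q_t\le\operatorname{tr}H/t$. The identity $(\widehat\Sigma+\mu)^{-1}v=(S+\mu)^{-1}v/(1-a)$ gives
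$$\sum_tp_tz_t\le\frac{Na}{1-a},\qquad\sum_tp_t^2z_t=\frac{y^\top H^2y-Na^2}{(1-a)^2}.\tag8$$

Suppose the test accepts. For $T\le N/4$ we have $\tau_T\le N/2$, and therefore
$$\widehat D_T^2\le\tau_T+2\tau_T^2/N\le T+C\sqrt{\Lambda T}+4T^2/N .$$
Summing by parts and using $\sum(2t-1)p_t^2\le(\sum p_t)^2$, we obtain
$$\sum_{t\le N/4}p_t^2z_t\le\operatorname{tr}H^2+C\sqrt{\Lambda\operatorname{tr}H}+4(\operatorname{tr}H)^2/N .$$
For $t>N/4$ we have $p_t\le4\operatorname{tr}H/N$. By the first part of (8), these indices contribute at most $8a\operatorname{tr}H$. The second part of (8) and the first two bounds in (7) now give
$$y^\top H^2y-\operatorname{tr}H^2\le C\big(\sqrt{\Lambda d_0}+d_0^2/n+n\rho^2\big)\le C'n\rho/K .$$
For large $K$ this contradicts (7). ∎

## 6. Scope

The rate $r_n$ is the worst case over kernels, and it is exact for the individual kernels in Theorem 1(b) and (c). For a fixed Gaussian kernel with $\theta<\frac12-\frac1{2\beta}$, we prove only the upper bound. The lower bound in (c) uses supports that grow with $n$. The sample sizes are equal throughout, and we do not claim that the iterated logarithms in the adaptive results are optimal.
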